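# Structural completeness of team logics: a classification, and the admissible rules of independence logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iemhoff and Yang proved that three propositional logics of dependence are structurally complete for flat substitutions. We replace their theorem by a necessary and sufficient condition. A team logic over classical logic, whatever its atoms and connectives, is structurally complete exactly when it is downward closed, and it is then hereditarily so. Over an intermediate or normal modal base logic, a team logic containing the base formulas and constancy is structurally complete exactly when it is downward closed and the base is structurally complete and has a "switch" formula. For propositional independence logic we show that admissibility is $\Pi_3^{\rm EXP}$-complete and has no finite basis. We also show that its validity problem is $\mathrm{coNEXP}^{\rm NP}$-complete.

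## 1. Previous results and what is new

Iemhoff and Yang [IY, Theorem 5.4] proved that propositional dependence logic **PD**, inquisitive logic **InqL** and downward closed team logic **PT** are structurally complete for flat substitutions. They proved a hereditary version for intermediate theories extending **InqL**. They conjectured similar results for modal dependence logic and for propositional independence logic **PI**.

The strongest later result I know is due to Ferguson and Punčochář [FP]. They consider superintuitionistic logics that need only be closed under disjunction-free substitutions. Such a logic is structurally complete for these substitutions if and only if it contains the least superintuitionistic inquisitive logic. Their language has only one disjunction, so it does not cover tensor, modalities, or atoms that are not downward closed.

Entailment in **PI** is complete for $\Pi_2^{\rm EXP}=\mathrm{coNEXP}^{\rm NP}$, by Hannula's bounds for dependence logic and quantified independence logic [H]. For validity in **PI**, the best bounds I know are NEXP-hardness [V] and membership in $\Pi_2^{\rm EXP}$ [HKVV]. The matching lower bound for validity in [H] is for the logic with propositional quantifiers.

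This paper proves three theorems, stated precisely in Section 2.

* **Theorem A** characterizes structural completeness for team logics over all intermediate and normal modal logics. The main theorem of [IY] is a special case of one direction. The proof uses neither normal forms nor projective unifiers.
* **Theorem B** characterizes hereditary structural completeness, allowing extensions by arbitrary rules, over intermediate logics and extensions of S4. In particular, **PD** and **PT** have this property.
* **Theorem C** determines the complexity of admissibility and validity in **PI**, and shows that its admissible rules have no finite basis.

It follows that neither logic in the conjecture of [IY] is structurally complete. Corollary 4 identifies the base logics over which modal dependence logic does have the property.

## 2. Framework and statements

### Base logics

A *base logic* $\Lambda$ is a consistent intermediate logic, possibly classical logic CPC, or a consistent normal modal logic. Its formulas are *base formulas*. A *substitution* maps variables to base formulas. We write $\alpha\vdash_\Lambda\beta$ if $\beta$ follows from $\Lambda\cup\{\alpha\}$ by modus ponens and, in the modal case, necessitation.

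A substitution $\sigma$ *unifies* $\alpha$ if $\sigma\alpha\in\Lambda$. The logic $\Lambda$ is *structurally complete* if $\alpha\vdash_\Lambda\beta$ whenever every unifier of $\alpha$ unifies $\beta$.

Let $(W,R)$ be the canonical frame of $\Lambda$, whose points are prime theories or maximal consistent sets. A *team* is a subset of $W$ closed under $R$-successors. For CPC this is just a set of valuations. Write $X\models\alpha$ if $\alpha\in w$ for every $w\in X$. We use two standard facts [CZ].

* $\alpha\vdash_\Lambda\beta$ if and only if every team satisfying $\alpha$ satisfies $\beta$.
* The map $\sigma^*w=\{\alpha:\sigma\alpha\in w\}$ is a p-morphism $W\to W$. Hence images and preimages of teams are teams.

For a finite set $\Sigma$ of base formulas, the set of *types* realized in $X$ is
$$\Sigma[X]=\{w\cap\Sigma:w\in X\}.$$

### Team logics

A *team logic over $\Lambda$* is a set $\mathcal L$ of formulas with a satisfaction relation $X\models\varphi$ and an operation $\varphi\mapsto\sigma\varphi$ for each substitution, such that:

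* **(L1)** Each $\varphi$ is *determined* by some finite $\Sigma$: whether $X\models\varphi$ depends only on $\Sigma[X]$.
* **(L2)** $X\models\sigma\varphi$ if and only if $\sigma^*X\models\varphi$.
* **(L3)** $\emptyset\models\varphi$.

The logic is *downward closed* if satisfaction always passes to subteams. A formula is *valid* if every team satisfies it.

A *rule* $\Gamma/\psi$ has a finite set $\Gamma$ of premises. It is *derivable*, written $\Gamma\models\psi$, if every team satisfying $\Gamma$ satisfies $\psi$. It is *admissible* if every substitution making all of $\Gamma$ valid makes $\psi$ valid. By (L2), derivable rules are admissible. The logic is *structurally complete* if the converse holds.

If $\bot$ is in the language, (L3) is necessary for structural completeness anyway, because $\bot/\varphi$ is always admissible.

An *extension* of $\mathcal L$ is a finitary consequence relation on the same formulas that contains $\models$ and is closed under substitutions. Admissibility and structural completeness for an extension refer to its own theorems and derivable rules. We call $\mathcal L$ *hereditarily structurally complete* if all its extensions are structurally complete. A *basis* is a set of admissible rules such that the least extension containing it contains every admissible rule.

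We say that $\mathcal L$ *expresses* a property of teams if some formula defines it. By (L2), substitutions preserve equivalence, so the choice of defining formula does not matter.

### Examples

Conjunction has its usual meaning. The other connectives are as follows.

* $X\models\varphi\otimes\psi$ if $X=Y\cup Z$ for some teams $Y\models\varphi$ and $Z\models\psi$.
* $X\models\varphi\sqcup\psi$ if $X\models\varphi$ or $X\models\psi$.
* $X\models\varphi\to\psi$ if every subteam satisfying $\varphi$ satisfies $\psi$.

The dependence atom $\mathrm{dep}(\vec\alpha;\beta)$ says that the value of $\beta$ is a function of the value of $\vec\alpha$ on the team. The constancy atom $\mathrm{dep}(p)$ is equivalent to $p\sqcup\neg p$. The independence atom $\vec\beta\perp_{\vec\alpha}\vec\gamma$ says that, for each value of $\vec\alpha$, the accompanying pairs of values of $(\vec\beta,\vec\gamma)$ form a Cartesian product. Thus $\mathrm{dep}(\vec\alpha;\beta)$ is $\beta\perp_{\vec\alpha}\beta$.

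**Classical base.** **PD**, **InqL** and **PT** are downward closed team logics [IY, Theorem 2.4 and Lemma 3.5]. Flat formulas are, up to equivalence, the classical ones [IY, Lemma 4.1]. So our notion of structural completeness is that of [IY].

The logic **PI** is built by $\wedge,\otimes$ from classical formulas and independence atoms with classical arguments. Conditions (L1)–(L3) follow by induction, since a cover of the image of a team lifts to a cover of that team.

**Intermediate base.** The logic $\mathrm{Inq}(\Lambda)$ is built from base formulas by $\wedge,\otimes,\sqcup,\to$. This is intuitionistic inquisitive logic with tensor [CIY], taken over $\Lambda$. Every formula is equivalent to a $\sqcup$-disjunction of base formulas. Indeed, $\wedge$ and $\otimes$ distribute over $\sqcup$, we have $\alpha\otimes\beta\equiv\alpha\vee\beta$, and
$$\bigsqcup_i\alpha_i\to\bigsqcup_j\beta_j\ \equiv\ \bigsqcup_f\bigwedge_i(\alpha_i\to\beta_{f(i)}).$$
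This translation commutes with substitution, which gives (L1)–(L3) and downward closure.

**Modal base.** Let $\mathrm{MD}(\Lambda)$ be extended modal dependence logic, whose dependence atoms have modal arguments (see [H]). Evaluate it on subsets of the canonical model by the usual clauses. It is downward closed and satisfies (L3). Conditions (L1) and (L2) follow from invariance under bounded team bisimulation [KMSV]. It expresses $p\sqcup q$, since **PD** does [IY, Section 2.2].

Our relation $\models$ for $\mathrm{MD}(\Lambda)$ is *global* consequence. Consequence over all subsets of $W$ is called *local*.

### Main results

Put $\mathrm{Cen}(p)=p\vee\neg p$ in the intermediate case, and $\mathrm{Cen}(p)=(p\to\Box p)\wedge(\neg p\to\Box\neg p)$ in the modal case. If $\mathrm{Cen}(\gamma)\in\Lambda$, then $\gamma$ and $\neg\gamma$ define complementary teams. A **switch** is a one-variable base formula $c(x)$ with
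$$\mathrm{Cen}(c(x))\in\Lambda,\qquad c(\top)\in\Lambda,\qquad\neg c(\bot)\in\Lambda .$$
In CPC, the variable $x$ is a switch.

**Theorem A.** *Let $\mathcal L$ be a team logic over $\Lambda$.*

1. *Suppose $\Lambda$ is structurally complete and has a switch, as is the case for CPC. Then $\mathcal L$ is structurally complete if and only if it is downward closed.*
2. *Suppose $\mathcal L$ expresses all base formulas and $\mathrm{dep}(p)$. Then $\mathcal L$ is structurally complete if and only if $\mathcal L$ is downward closed, $\Lambda$ is structurally complete, and $\Lambda$ has a switch.*

Recall that $\mathrm{LC}=\mathrm{IPC}+(p\to q)\vee(q\to p)$. The logic S4.3 extends S4 by $\Box(\Box p\to q)\vee\Box(\Box q\to p)$, and S4.3M adds $\Box\Diamond p\to\Diamond\Box p$.

**Theorem B.** *Let $\mathcal L$ be a downward closed team logic over an intermediate logic or a normal extension of S4. If $\Lambda$ contains LC, respectively S4.3M, then $\mathcal L$ is hereditarily structurally complete. The converse holds if $\mathcal L$ expresses all base formulas and $p\sqcup q$.*

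The class $\Pi_k^{\rm EXP}$ is alternating time $2^{n^{O(1)}}$ with $k$ blocks, the first universal. Its dual is $\Sigma_k^{\rm EXP}$. Completeness refers to polynomial-time many-one reductions.

**Theorem C.** *In **PI**:*

1. *admissibility is $\Pi_3^{\rm EXP}$-complete;*
2. *validity is $\Pi_2^{\rm EXP}$-complete;*
3. *there is no basis whose rules have a bounded number of variables, and hence no finite basis.*

*Both lower bounds hold when all arguments of atoms are variables.*

## 3. Proof of Theorem A

For $t\subseteq\Sigma$, let $\varepsilon_t=\bigwedge t\to\bigvee(\Sigma\setminus t)$. For every team $X$,
$$X\models\varepsilon_t\iff t\notin\Sigma[X].$$
In the intermediate case this holds because a point refuting $\varepsilon_t$ has a successor of type $t$, and that successor is still in $X$. For a set $S$ of types, put $\alpha_S=\bigwedge_{t\notin S}\varepsilon_t$. Then
$$X\models\alpha_S\iff\Sigma[X]\subseteq S.\tag{1}$$

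The next construction is familiar from directed unification [GS, J].

**Lemma 1 (gluing).** *Suppose $\Lambda$ has a switch. Let $k\ge1$ and let $U$ be a finite set of variables. There is a partition of $W$ into teams $W_1,\dots,W_k$ such that:*

1. *for any substitutions $\sigma_1,\dots,\sigma_k$, some substitution $\sigma$ satisfies $\sigma^*=\sigma_i^*$ on $W_i$ for every $i$;*
2. *$\Sigma[\tau^*W_i]=\Sigma[\tau^*W]$ whenever all variables of $\tau\Sigma$ lie in $U$.*

*Proof.* Choose distinct variables $x_1,\dots,x_k\notin U$. Put
$$e_i=c(x_i)\wedge\bigwedge_{j<i}\neg c(x_j)\quad(i<k),\qquad e_k=\bigwedge_{j<k}\neg c(x_j).$$
The truth sets $W_i$ of the formulas $e_i$ are teams and partition $W$.

For (1), set $\sigma p=\bigvee_i(e_i\wedge\sigma_ip)$. The formulas $\sigma p$ and $\sigma_ip$ agree throughout $W_i$. Since $W_i$ is closed under successors, induction shows that $\sigma\alpha$ and $\sigma_i\alpha$ agree there for every $\alpha$.

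For (2), let $\rho_i$ send $x_i$ to $\top$, send the other $x_j$ to $\bot$, and fix all remaining variables. Then $\rho_ie_i\in\Lambda$. So for any $w$, the point $\rho_i^*w$ lies in $W_i$ and agrees with $w$ on all formulas over $U$. ∎

**Lemma 2 (realization).** *Suppose $\Lambda$ is structurally complete and has a switch. For every finite $\Sigma$ and nonempty team $X$, there is $\sigma$ with $\Sigma[\sigma^*W]=\Sigma[X]$.*

*Proof.* Let $S=\Sigma[X]$. For each $t\in S$, the team $X$ shows that $\alpha_S\nvdash_\Lambda\varepsilon_t$. Hence some $\sigma_t$ unifies $\alpha_S$ but not $\varepsilon_t$. This means that
$$t\in\Sigma[\sigma_t^*W]\subseteq S.$$
Glue the $\sigma_t$ by Lemma 1, with $U$ containing the variables of every $\sigma_t\Sigma$. The result satisfies $\Sigma[\sigma^*W]=\bigcup_t\Sigma[\sigma_t^*W]=S$. ∎

### Part 1: downward closure is sufficient

Suppose $X\models\Gamma$ and $X\not\models\psi$. By (L3), $X$ is nonempty. Choose $\Sigma$ determining all these formulas, and take $\sigma$ from Lemma 2. Then $W\models\sigma\Gamma$ and $W\not\models\sigma\psi$. By downward closure, all of $\sigma\Gamma$ is valid. Thus $\Gamma/\psi$ is not admissible.

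### Part 1: downward closure is necessary

Suppose $\varphi$ holds in $X$ and fails in a subteam of $X$. We construct an admissible, underivable rule using only instances of $\varphi$.

Let $\Sigma$ determine $\varphi$. Among the teams $Y\not\models\varphi$ with $\Sigma[Y]\subseteq\Sigma[X]$, choose one with $\Sigma[Y]$ minimal under inclusion. Both $X$ and $Y$ are nonempty. Lemma 2 gives $\sigma,\tau$ with
$$\Sigma[\sigma^*W]=\Sigma[Y],\qquad\Sigma[\tau^*W]=\Sigma[X].$$

Let $m=|\Sigma[Y]|$. Apply Lemma 1 with $k=m+1$ and with $U$ containing the variables of $\tau\Sigma$. Choose $\tau_i$ so that $\tau_i^*$ equals $\tau^*$ on $W_i$ and equals $\sigma^*$ elsewhere. Consider the rule
$$\tau_1\varphi,\dots,\tau_{m+1}\varphi\ /\ \sigma\varphi .$$

We have $\Sigma[\tau_i^*W]=\Sigma[X]$ for every $i$. So $W$ satisfies the premises and refutes the conclusion, and the rule is not derivable.

To prove admissibility, suppose $Z\not\models\rho(\sigma\varphi)$ for some substitution $\rho$ and team $Z$. The team $\sigma^*\rho^*Z$ refutes $\varphi$ and realizes only types in $\Sigma[Y]$. By minimality it realizes all of them. Choose $z_1,\dots,z_m\in Z$ whose images under $\sigma^*\rho^*$ realize these types.

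Some $W_i$ contains none of the $m$ points $\rho^*z_j$. The set
$$Z'=\{z\in Z:\rho^*z\notin W_i\}$$
is a team containing every $z_j$. Moreover, $\tau_i^*\rho^*Z'=\sigma^*\rho^*Z'$, and this team has type set $\Sigma[Y]$. Hence $Z'\not\models\rho(\tau_i\varphi)$. So $\rho$ does not make all the premises valid, and the rule is admissible.

### Part 2

Assume that $\mathcal L$ is structurally complete. By Part 1, it remains only to show that $\Lambda$ is structurally complete and has a switch. The first claim follows by restricting to rules between base formulas.

For the second, consider the rule
$$\mathrm{Cen}(p)\ /\ \mathrm{dep}(p).$$
Let $\rho_0$ send $p$ to $\bot$ and let $\rho_1$ send $p$ to $\top$. The team $\rho_0^*W\cup\rho_1^*W$ satisfies the premise and refutes the conclusion. So the rule is not derivable, and hence not admissible. There is therefore a base formula $\gamma$ with
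$$\mathrm{Cen}(\gamma)\in\Lambda,\qquad\gamma\notin\Lambda,\qquad\neg\gamma\notin\Lambda.$$

Both $\gamma$ and $\neg\gamma$ define nonempty teams, so neither derives $\bot$. Structural completeness of $\Lambda$ gives a unifier $\mu$ of $\gamma$ and a unifier $\nu$ of $\neg\gamma$. After replacing all variables in their values by $\bot$, we may assume that these values are variable-free. Define
$$\pi p=(x\wedge\mu p)\vee(\neg x\wedge\nu p),\qquad c(x)=\pi\gamma .$$
Then $\mathrm{Cen}(c)\in\Lambda$. Also, $c(\top)$ is equivalent to $\mu\gamma$ and $c(\bot)$ is equivalent to $\nu\gamma$. So $c$ is a switch. ∎

## 4. Proof of Theorem B, and consequences

### Sufficiency

A unifier $\sigma$ of $\alpha$ is *projective* if $\alpha\vdash_\Lambda\sigma p\leftrightarrow p$ for every variable $p$. Every unifiable formula has a projective unifier when $\Lambda\supseteq\mathrm{LC}$ (Wroński; see [DKW, Theorem 2.10]) and when $\Lambda\supseteq\mathrm{S4.3}$ [DW].

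In the canonical frame of an intermediate logic or of an extension of S4.3M, every point sees a point $w$ with $R[w]=\{w\}$ [CZ]. Thus a formula true in a nonempty team is unifiable: replace its variables by their truth values at such a point.

Let $\vdash$ be an extension of $\mathcal L$, and let $\Gamma/\psi$ be admissible in it. Choose $\Sigma$ determining these formulas. Let $\mathcal S$ be the finite collection of sets $\Sigma[X]$ with $X\neq\emptyset$ and $X\models\Gamma$. For each $S\in\mathcal S$, choose a projective unifier $\sigma_S$ of $\alpha_S$.

Take any nonempty $X\models\Gamma$, and let $S=\Sigma[X]$. By (1), the team $X\cup\sigma_S^*W$ also has type set $S$, so it satisfies $\Gamma$. By downward closure and (L2), all of $\sigma_S\Gamma$ is valid. Admissibility gives $\vdash\sigma_S\psi$.

Furthermore, $X\models\alpha_S$, so projectivity makes $\sigma_S^*$ the identity on $X$. Therefore $X\models\sigma_S\psi$ if and only if $X\models\psi$. Since $X$ was arbitrary,
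$$\Gamma\cup\{\sigma_S\psi:S\in\mathcal S\}\models\psi .$$
Cut gives $\Gamma\vdash\psi$.

### Necessity

Call the teams $R[w]$ *cones*. Let $\vdash_1$ be entailment over cones, and let $\vdash_2$ be entailment over subteams of cones. Both are extensions of $\mathcal L$, because p-morphisms map cones onto cones. They have the same theorems by downward closure. So every rule of $\vdash_1$ is admissible in $\vdash_2$. By hereditary structural completeness, it is derivable in $\vdash_2$.

In the intermediate case, read $\Box\alpha$ as $\alpha$. Evaluating at the root of a cone shows that $\Box p\vee\Box q\vdash_1p\sqcup q$. The same therefore holds for $\vdash_2$. For every $w$, the team
$$\{u\in R[w]:\Box p\vee\Box q\in u\}$$
consequently satisfies $p$ or satisfies $q$. Hence $\Box(\Box q\to p)\vee\Box(\Box p\to q)\in w$. This proves that $\Lambda$ contains LC, respectively S4.3.

In the modal case, $\Diamond p\wedge\Diamond\neg p$ has no unifier. Otherwise it would have a variable-free one, and in S4 every variable-free formula is equivalent to $\top$ or $\bot$. Now $\Lambda$ is structurally complete, because $\mathcal L$ is. So $\Diamond p\wedge\Diamond\neg p\vdash_\Lambda\bot$. By the deduction theorem for S4, $\neg\Box(\Diamond p\wedge\Diamond\neg p)\in\Lambda$. This formula is equivalent to $\Box\Diamond p\to\Diamond\Box p$. ∎

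### Consequences

Write $\Box^+\alpha=\alpha\wedge\Box\alpha$, with dual $\Diamond^+$. The axioms in the next lemma are the known ones for directed unification [GS, J]. We include the short proof.

**Lemma 3.** *An intermediate logic has a switch if and only if it contains $\neg x\vee\neg\neg x$. A normal extension of K4 has a switch if and only if it contains $\Diamond^+\Box^+x\to\Box^+\Diamond^+x$.*

*Proof.* Given the respective axioms, $\neg\neg x$ and $\Box^+\Diamond^+x$ are switches.

Conversely, let $c$ be a switch. In the intermediate case, replacement of equivalents gives $x\to c$ and $\neg x\to\neg c$. Hence $\neg c\to\neg x$ and $c\to\neg\neg x$. Now use $c\vee\neg c$.

In the modal case, replacement gives $\Box^+x\to c$ and $c\to\Diamond^+x$. Since $\mathrm{Cen}(c)\in\Lambda$ gives $\Diamond^+c\to\Box^+c$, the axiom follows. ∎

**Corollary 4.**

1. *$\mathrm{Inq}(\Lambda)$ is structurally complete if and only if $\Lambda$ is structurally complete and contains $\neg x\vee\neg\neg x$. It is hereditarily so if and only if $\Lambda\supseteq\mathrm{LC}$.*
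2. *With global consequence, $\mathrm{MD}(\Lambda)$ is structurally complete if and only if $\Lambda$ is structurally complete and has a switch. For $\Lambda\supseteq\mathrm{S4}$, it is hereditarily so if and only if $\Lambda\supseteq\mathrm{S4.3M}$.*
3. *With local consequence, $\mathrm{MD}(\Lambda)$ is structurally complete if and only if $\Lambda$ contains $\Box p\leftrightarrow p$ or $\Box\bot$.*

*Proof.* Items 1 and 2 follow from Theorems A and B and Lemma 3.

For item 3, the rule $p/\Box p$ is admissible. Its local derivability gives $p\to\Box p\in\Lambda$. If $\Diamond\top\in\Lambda$, this yields $\Box p\leftrightarrow p$. Otherwise $\Diamond\top/\bot$ is admissible, and its local derivability gives $\Box\bot\in\Lambda$.

Conversely, either axiom makes $\Lambda$ a definitional extension of CPC and makes every subset of $W$ a team. So Theorem A applies. ∎

Ordinary modal dependence logic, with base K, fails in both senses, as $\Diamond\top/\bot$ shows. Item 1 also shows that the positive result of [FP] does not survive the addition of tensor: $\mathrm{Inq}(\mathrm{IPC})$ is not structurally complete.

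The two conditions in item 1 differ. Let $\Lambda$ be the logic of the four-point diamond frame. It contains $\neg x\vee\neg\neg x$ but not LC. By Jónsson's lemma, its subdirectly irreducible algebras are the algebra of the diamond and the chains with two, three or four elements. These are projective Heyting algebras [BH], so they embed in a free $\Lambda$-algebra, and $\Lambda$ is structurally complete. Thus $\mathrm{Inq}(\Lambda)$ is structurally complete, but not hereditarily so.

## 5. Proof of Theorem C

From now on $\Lambda=\mathrm{CPC}$. We identify a team with its restriction to a finite set $V$ containing the relevant variables, and call its members *rows*. Write $T\models^\downarrow\varphi$ if every subteam of $T$ satisfies $\varphi$.

**Lemma 5.** *A rule $\Gamma/\psi$ over $V$ is admissible if and only if, for every team $T$ on $V$, $T\models^\downarrow\Gamma$ implies $T\models\psi$.*

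*Proof.* Let $T_\sigma$ be the restriction of $\sigma^*W$ to $V$. By (L2), $\sigma\varphi$ is valid if and only if $T_\sigma\models^\downarrow\varphi$. By Lemma 2, every nonempty team on $V$ is some $T_\sigma$. So admissibility says that $T\models^\downarrow\Gamma$ always implies $T\models^\downarrow\psi$. Since the hypothesis passes to subteams, this is equivalent to the stated condition. ∎

For distinct variables $\vec y=y_1,\dots,y_n$, put
$$N(\vec y)=\mathrm{dep}(y_1)\otimes\dots\otimes\mathrm{dep}(y_n).$$
Then
$$T\models N(\vec y)\iff\vec y\text{ does not take all }2^n\text{ values in }T.\tag{2}$$
Indeed, if the value $\vec d$ is missing, the subteams defined by $y_i\ne d_i$ cover $T$. Conversely, if $y_i$ has constant value $d_i$ on the $i$th member of a cover, then $(1-d_1,\dots,1-d_n)$ is missing.

### Upper bounds

A certificate for $T\models\varphi$ assigns a subteam to each subformula occurrence, in accordance with the semantic clauses. It has exponential size and can be checked in exponential time. Validity says that every team has a certificate, so it lies in $\Pi_2^{\rm EXP}$, as in [HKVV].

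By Lemma 5, $\Gamma/\psi$ is inadmissible exactly when there exists $T$ such that no certificate proves $T\models\psi$, while every subteam of $T$ has certificates for $\Gamma$. This is a $\Sigma_3^{\rm EXP}$ condition.

### Quantifying over all Boolean functions

The following lemma is the key to both lower bounds. It uses one independence atom to turn quantification over all subteams into quantification over all Boolean functions.

Let $T$ be a team on $U$, let $\vec a$ be a tuple from $U$, and let $p,q$ be new variables. Let $T^+$ consist of all extensions of rows of $T$ to $p,q$. For a Boolean function $g$, let $T_g$ be the team on $U\cup\{q\}$ obtained by extending each row of $T$ by $q=g(\vec a)$.

**Lemma 6.** *Let $B$ be a downward closed formula over $U\cup\{q\}$, and put*
$$C=(p\perp_{\vec a}q)\otimes(\neg p\wedge B).$$
*Then $T^+\models^\downarrow C$ if and only if $T_g\models B$ for every $g$.*

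*Proof.* Suppose $T^+\models^\downarrow C$, and fix $g$. Obtain $S$ from $T^+$ by deleting the rows with $p=1$ and $q=g(\vec a)$. Write $S=Y\cup Z$ with $Y\models p\perp_{\vec a}q$ and $Z\models\neg p\wedge B$.

Let $v\in S$ have $p=0$ and $q=g(\vec a)$. Flipping both $p$ and $q$ gives a row $v'\in S$, which lies in $Y$ because it has $p=1$. If $v$ were also in $Y$, independence would require a row of $Y$ with $p=1$ and $q=g(\vec a)$. There is no such row, so $v\in Z$. Thus the restriction of $Z$ to $U\cup\{q\}$ contains $T_g$. Downward closure gives $T_g\models B$.

Conversely, suppose $T_g\models B$ for every $g$, and let $S\subseteq T^+$. For each value $\vec d$ of $\vec a$, let $Q_i$ be the set of values of $q$ in rows of $S$ with $\vec a=\vec d$ and $p=i$. Define
$$P_{\vec d}=\begin{cases}\{1\}\times Q_1&\text{if }|Q_0|\le1,\\ \{0,1\}\times Q_1&\text{if }|Q_0|=2\text{ and }Q_1\ne\emptyset,\\ \{0\}\times Q_0&\text{if }|Q_0|=2\text{ and }Q_1=\emptyset.\end{cases}$$
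In each case, every pair in $P_{\vec d}$ occurs as a value of $(p,q)$ in a row of $S$ with $\vec a=\vec d$. At most one other pair occurs in such rows, and it has $p=0$.

Let $Y$ consist of the rows $v\in S$ with $(v(p),v(q))\in P_{v(\vec a)}$, and let $Z=S\setminus Y$. Then $Y\models p\perp_{\vec a}q$. On $Z$ we have $p=0$, and $q$ is a function of $\vec a$. So the restriction of $Z$ lies in some $T_g$, and $Z\models\neg p\wedge B$. Hence $S\models C$. ∎

### Lower bounds

We use a theorem of Hannula, Kontinen, Lück and Virtema [HKLV, Section 3]. Consider sentences
$$\exists\vec f\ \forall\vec g\ \exists\vec h\ \forall\vec x\ \theta ,$$
where $\vec f,\vec g,\vec h$ range over Boolean functions, $\theta$ is quantifier-free, and each function symbol occurs with one fixed tuple of distinct variables from $\vec x$. Their truth problem is $\Sigma_3^{\rm EXP}$-complete. Without the first block it is $\Pi_2^{\rm EXP}$-complete.

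We may assume that each of the first two blocks has one function. To merge $g_1(\vec u_1),\dots,g_m(\vec u_m)$, add fresh universally quantified variables $\vec a$ of length $m+|\vec x|$. Let $\langle i,\vec u_i\rangle$ be the $i$th unit vector of length $m$, followed by $\vec u_i$, padded with zeros. Replace $\forall\vec g$ by $\forall g$, move the $g_i$ to the last existential block, and conjoin to $\theta$ the conditions
$$\vec a=\langle i,\vec u_i\rangle\ \to\ \bigl(g(\vec a)\leftrightarrow g_i(\vec u_i)\bigr).$$
These determine the $g_i$ from $g$, and every tuple $\vec g$ arises from some $g$. Treat $\vec f$ in the same way. In polynomial time we obtain an equivalent sentence
$$\Phi=\exists f\ \forall g\ \exists h_1\dots h_r\ \forall\vec x\ \ \theta\bigl(\vec x,f(\vec b),g(\vec a),h_1(\vec u_1),\dots,h_r(\vec u_r)\bigr).$$

Replace the function terms by fresh variables $s,q,z_1,\dots,z_r$. Write $\theta$ in negation normal form, with $\otimes$ as disjunction. We encode the last block as in [V, H]:
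$$B=\theta(\vec x,s,q,\vec z)\otimes\mathrm{dep}(\vec u_1;z_1)\otimes\dots\otimes\mathrm{dep}(\vec u_r;z_r).$$
This formula is downward closed. Let $T^f$ be the team of all rows on $\vec x,\vec z,s$ with $s=f(\vec b)$. We claim that, for fixed $f$ and $g$,
$$(T^f)_g\models B\iff\exists\vec h\ \forall\vec x\ \theta .\tag{3}$$

Given suitable $\vec h$, assign the rows with $z_i\ne h_i(\vec u_i)$ to the $i$th dependence atom. All remaining rows satisfy $\theta$.

Conversely, take a cover witnessing $B$. Choose $h_i$ so that $z_i=1-h_i(\vec u_i)$ throughout the part assigned to the $i$th dependence atom. For each value of $\vec x$, the row with $z_i=h_i(\vec u_i)$ for all $i$ lies in none of these parts. It therefore satisfies $\theta$. This proves (3).

Form $C$ from $B$ as in Lemma 6. That lemma and (3) give
$$(T^f)^+\models^\downarrow C\iff\forall g\ \exists\vec h\ \forall\vec x\ \theta .\tag{4}$$

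**Validity.** Omit $f$ and $s$ from the construction. The team on the left of (4) is then the full team, so the left side says that $C$ is valid. Hence validity is $\Pi_2^{\rm EXP}$-hard.

**Admissibility.** Consider the rule
$$\mathrm{dep}(\vec b;s)\wedge C\ \ /\ \ N(\vec x,\vec z,p,q).$$
By (2), the teams that satisfy $\mathrm{dep}(\vec b;s)$ and refute the conclusion are exactly the teams $(T^f)^+$. By Lemma 5 and (4), the rule is inadmissible if and only if $\Phi$ is true. Hence admissibility is $\Pi_3^{\rm EXP}$-hard.

All these formulas have polynomial size, and their atoms have only variables as arguments.

### No basis in boundedly many variables

Let $\mathcal R$ be a set of admissible rules, each with at most $k$ variables. Choose $n>k$, let $\vec y=y_1,\dots,y_n$, and put
$$\varphi=(p\perp q)\otimes N(\vec y),\qquad\psi=N(p,q,\vec y).$$

The team of all rows with $p=q$ refutes $\varphi$. Indeed, a subteam satisfying $p\perp q$ has $p$ constant, and $\vec y$ takes all values on the remaining rows. So a team $T\models^\downarrow\varphi$ cannot be the full team on $p,q,\vec y$. By (2) and Lemma 5, $\varphi/\psi$ is admissible.

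Let $\Theta$ be the set of formulas true in $W$ and in every team with at most $2^k$ members. It is closed under $\models$. It contains $\varphi$, because $W\models p\perp q$ and the small teams satisfy $N(\vec y)$. It does not contain $\psi$.

Now let $\Gamma/\chi\in\mathcal R$ and suppose $\sigma\Gamma\subseteq\Theta$. Every team has a subteam of size at most $2^k$ that realizes the same tuples of values of the formulas substituted for the rule's variables. The two teams agree on $\sigma\Gamma$. Hence all of $\sigma\Gamma$ is valid. By admissibility, $\sigma\chi$ is valid and belongs to $\Theta$.

Thus $\Theta$ is closed under entailment and under all instances of $\mathcal R$. So $\varphi/\psi$ does not follow from $\mathcal R$, and $\mathcal R$ is not a basis. This completes the proof of Theorem C. ∎

Since derivability in **PI** lies in $\Pi_2^{\rm EXP}$, admissibility in **PI** is not even polynomial-time many-one reducible to derivability, unless $\Pi_3^{\rm EXP}=\Pi_2^{\rm EXP}$.
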